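\documentclass[3p,sort&compress]{elsarticle}
\usepackage{amsmath,amssymb}
\newcommand{\amu}{a_{\mu}^{\scriptscriptstyle\rm HLO}}
\newcommand{\dah}{\Delta\alpha_{\rm had}}

\begin{document}

\title{\bf An exact sum rule for the leading hadronic corrections to the muon \boldmath$g$-2\unboldmath\ \\ from a finite space-like window}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the leading hadronic correction to the muon $g$-2 obeys an exact linear sum rule over any finite interval of space-like momenta. The sum rule needs no fit function, no time-like data and no absolute normalization, and its truncation error is bounded in closed form. We also find, with exact constants, the best accuracy that any method can guarantee as the error $\varepsilon$ on the data tends to zero. It is proportional to $1/\ln^2\varepsilon$ if only positivity is used, and to $1/\ln^4\varepsilon$ if the spectral function is known within a band. The truncated sum rule attains both limits.
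\end{abstract}
\maketitle

\section{Introduction}

The muon anomalous magnetic moment has now been measured to 127 parts per billion~\cite{FNAL}. Its Standard Model prediction is limited by the leading hadronic contribution $\amu\simeq7\times10^{-8}$, whose evaluations from $e^+e^-$ annihilation data are in tension with one another and with lattice QCD~\cite{WP}.

Carloni Calame, Passera, Trentadue and Venanzoni~\cite{CPTV} proposed to obtain $\amu$ instead from the hadronic running $\dah(t)$ of the electromagnetic coupling, measured in Bhabha scattering at $t<0$. Their idea led to the MUonE experiment on $\mu e$ scattering~\cite{MUonE}. Any such measurement covers only a finite window in $t$, and in ref.~\cite{CPTV} the remainder is left to extrapolation or theoretical input. MUonE will miss about $14\%$ of the integral, while aiming at a statistical accuracy of $0.3\%$~\cite{IPTV}.

Several ways to supply the missing part have been developed. Greynat and de Rafael~\cite{GdR} fit a series in a conformal variable. Ignatov et al.~\cite{IPTV} obtain about $99\%$ of $\amu$ from three derivatives of a fitted function at $t=0$, and the rest from time-like data and perturbative QCD. Boito et al.~\cite{BLMR} fit Pad\'e and D-Log approximants, and note that the bounding theorems they invoke are proved for Taylor coefficients rather than for fits. In these approaches the bias of the fit is assessed on model spectra. Rigorous bounds for a given data set follow from multipoint Pad\'e approximants if the data are exact~\cite{ABGP}, and from numerical convex optimization if they are not~\cite{convex}. None of these works gives an explicit formula for $\amu$ in terms of the window data with a proven error, or determines how well $\amu$ can be known from a window.

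In this paper we solve both problems. Equation~(\ref{sumrule}) expresses $\amu$ exactly through the data in an arbitrary window, eqs.~(\ref{boundI}) and (\ref{boundII}) bound its truncation error at every order, and eqs.~(\ref{optI}) and (\ref{optII}) give the limiting accuracy that no method can surpass. The tools are classical: the elliptic map of Cutkosky, Deo and Ciulli~\cite{CDC}, and two best approximations due to Chebyshev and Sz.-Nagy~\cite{Achieser}. Approximating a spectral kernel linearly by measured ones is also familiar from lattice QCD~\cite{HLT}. All results are analytic, and no simulation is used.

\section{Theoretical framework}

Let $q=-t$ and $f(q)=\dah(-q)$. In terms of the hadronic ratio $R(s)$, with threshold $s_0$, one has~\cite{LPdR,CPTV}
\begin{gather}
f(q)=\frac{\alpha}{3\pi}\int_{s_0}^\infty\frac{ds}{s}\,R(s)\,\frac{q}{s+q},\label{disp}\\
\amu=\frac{\alpha}{\pi}\int_0^1dx\,(1-x)\,f(q_x),\qquad q_x=\frac{x^2m_\mu^2}{1-x}.\label{amu}
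\end{gather}
We assume only that $R\ge0$ and $\int ds\,R/s^2<\infty$. The function $f$ is measured in a window $0<q_1\le q\le q_2$, which corresponds to $x_1\le x\le x_2$.

Let $K$ and $K'$ be the complete elliptic integrals of moduli $k$ and $\sqrt{1-k^2}$, and set
\begin{equation}\label{const}
k^2=\frac{q_2-q_1}{q_2+s_0},\qquad h=\frac{\pi K'}{K},\qquad
\lambda=\frac{K^2}{\pi^2(q_2+s_0)},\qquad \kappa=m_\mu^2\lambda .
\end{equation}
Following refs.~\cite{CDC}, we write $q=Q(w)$, where
\begin{equation}\label{map}
Q(w)=q_2-(q_2-q_1)\,{\rm sn}^2(Kw/\pi,k),\qquad
Q'^{\,2}=4\lambda\,(q_2-Q)(Q-q_1)(Q+s_0).
\end{equation}
This function is even, has periods $2\pi$ and $2ih$, and maps the rectangle $0<{\rm Re}\,w<\pi$, $0<{\rm Im}\,w<h$ onto a half-plane. The bottom side, $w=\varphi$, is the window, from $q_2$ to $q_1$. The left side, $w=iv$, is the unmeasured region $q>q_2$. The right side, $w=\pi+iv$, runs from $q_1$ to $-s_0$ and passes through $q=0$ at a height $v=\chi<h$. The top side is the time-like cut: $s(\theta)=-Q(\theta+ih)$ decreases from $\infty$ to $s_0$ as $\theta$ goes from $0$ to $\pi$. For $x$ outside the window we denote by $v(x)$ the height corresponding to $q_x$.

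In the strip $|{\rm Im}\,w|<h$ the function $Q$ avoids the cut. Hence $f(Q(w))$ is analytic, even and periodic there, and its Fourier series converges in the whole strip:
\begin{equation}\label{series}
f(Q(w))=b_0+\sum_{n\ge1}b_n\cos nw,\qquad
b_n=\frac{2-\delta_{n0}}{\pi}\int_0^\pi d\varphi\,f(Q(\varphi))\cos n\varphi .
\end{equation}
The harmonics $b_n$ are integrals of the measured data.

In these variables the dispersion relation is diagonal. For fixed $s=s(\theta)$, the elliptic function $F=Q/(s+Q)$ has simple poles at $w=\pm\theta+ih$, with residues $\mp s/|s'|$. Integrating $Fe^{inw}$ around the cell $|{\rm Re}\,w|<\pi$, $0<{\rm Im}\,w<2h$, whose vertical sides cancel, we get
\[
(1-e^{-2nh})\int_{-\pi}^{\pi}d\varphi\,Fe^{in\varphi}=4\pi\,\frac{s}{|s'|}\,e^{-nh}\sin n\theta .
\]
Inserting this in eq.~(\ref{disp}) gives, for $n\ge1$,
\begin{equation}\label{diag}
B_n\equiv b_n\sinh nh=\frac{2\alpha}{3\pi}\int_0^\pi d\theta\,R(s(\theta))\sin n\theta .
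\end{equation}
Each harmonic of the space-like data thus measures one harmonic of $R$. Since $|\sin n\theta|\le n\sin\theta$, positivity implies $|B_n|\le nB_1$.

\section{$\amu$ from a finite space-like window}

In eq.~(\ref{amu}) we write $f=(f-b_0)+b_0$ and use the series~(\ref{series}) outside the window. The constant contributes $b_0/2$ to the integral, and $f(0)=0$ gives $b_0=-\sum_{n\ge1}(-1)^nb_n\cosh n\chi$. We obtain the sum rule
\begin{equation}\label{sumrule}
\amu=\frac{\alpha}{\pi}\left\{\int_{x_1}^{x_2}dx\,(1-x)\,[f(q_x)-b_0]+\sum_{n\ge1}(\ell_n+c_n)\,b_n\right\},
\end{equation}
with the purely kinematic coefficients
\begin{equation}\label{coef}
\ell_n=(-1)^n\left[\int_0^{x_1}dx\,(1-x)\cosh nv(x)-\frac{\cosh n\chi}{2}\right],\qquad
c_n=\int_{x_2}^1dx\,(1-x)\cosh nv(x).
\end{equation}
Its absolute convergence is established below.

Equation~(\ref{sumrule}) is unchanged if a constant is added to the data. Where $t$-channel exchange dominates, such a constant is the first-order effect of an error on the luminosity. The effect is otherwise large: an offset of $10^{-5}$, the size of the term neglected when normalizing at $x\simeq0.3$ as suggested in~\cite{CPTV}, shifts the window part of eq.~(\ref{amu}) by about $8\%$ of $\amu$.

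The $\ell_n$ series converges geometrically. Since $|\ell_n|\le\frac12\cosh n\chi$, stopping it after $N'$ terms changes $\amu$ by at most
\begin{equation}\label{low}
\frac{\alpha}{2\pi}\,B_1\sum_{n>N'}\frac{n\cosh n\chi}{\sinh nh}.
\end{equation}

The difficult part is the high-momentum tail $T=\sum c_nb_n=\sum g_nB_n$, where $g_n=c_n/\sinh nh$. Expanding $\cosh nv/\sinh nh$ in exponentials, we have
\begin{equation}\label{gn}
g_n=\int_0^\infty d\sigma(y)\,e^{-ny}.
\end{equation}
The positive measure $d\sigma$ places the weight $(1-x)\,dx$, for $x>x_2$, at each of the points $y=jh\pm v(x)$ with $j=1,3,5,\dots$ Its cumulative weight satisfies
\begin{equation}\label{sigma}
\sigma(y)\le\tfrac12\kappa^2y^4,\qquad \lim_{y\to0}\sigma(y)/y^4=\tfrac12\kappa^2,
\end{equation}
provided $q_2\ge3s_0/2$, as is the case for both windows considered below.\footnote{For smaller $q_2$ the limit is unchanged and $\sigma(y)/y^4$ is still bounded. This is all that eq.~(\ref{sumrule}) and section~4 require.} Indeed, for $y<h$ eq.~(\ref{map}) gives
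\[
y=h-v(x)=\int_{q_x}^\infty\frac{dq}{2\sqrt{\lambda(q-q_2)(q-q_1)(q+s_0)}}\ \ge\ \frac1{\sqrt{\lambda q_x}},
\]
because the cubic is smaller than $q^3$. Therefore $1-x=x^2m_\mu^2/q_x\le\kappa y^2$, with asymptotic equality as $x\to1$, and $\sigma(y)=(1-x)^2/2$ obeys eq.~(\ref{sigma}). For larger $y$, each interval between consecutive multiples of $h$ carries the weight $W=(1-x_2)^2/2\le m_\mu^4/(2q_2^2)$. From $K'\ge\pi/2$ we get $\kappa h^2=m_\mu^2K'^2/(q_2+s_0)\ge\sqrt2\,m_\mu^2/q_2$, so that $2W\le\kappa^2h^4/2$. If $jh\le y<(j+1)h$ with $j\ge1$, then $\sigma(y)\le2jW\le\kappa^2y^4/2$, which completes the proof.

An integration by parts now shows that
\begin{equation}\label{compare}
\int d\sigma\,\psi(y)\le2\kappa^2\int_0^\infty dy\,y^3\,\psi(y)
\end{equation}
for every positive decreasing $\psi$. In particular, using also $g_n=n\int dy\,\sigma(y)e^{-ny}$ and dominated convergence,
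\begin{equation}\label{gasym}
g_n\le12\kappa^2/n^4,\qquad \lim_{n\to\infty}n^4g_n=12\kappa^2 .
\end{equation}
Hence $\sum c_n|b_n|\le B_1\sum ng_n<\infty$. This justifies the term-by-term integration and proves eq.~(\ref{sumrule}).

In practice only a few harmonics can be used in the tail, because $c_n$ grows exponentially. We therefore replace $T$ by
\begin{equation}\label{TN}
T_N=\sum_{n=1}^Nb_n\sinh nh\int d\sigma\,\gamma_n(y),
\end{equation}
with functions $\gamma_n$ to be chosen. By eqs.~(\ref{diag}) and (\ref{gn}), the remainder is
\begin{equation}\label{rem}
T-T_N=\frac{2\alpha}{3\pi}\int_0^\pi d\theta\,R\,\rho_N,\qquad
\rho_N(\theta)=\int d\sigma\left[\frac{\sin\theta}{2(\cosh y-\cos\theta)}-\sum_{n=1}^N\gamma_n\sin n\theta\right].
\end{equation}

Our first choice uses positivity alone. With $r=e^{-y}$,
\[
\frac1{2(\cosh y-\cos\theta)}=\frac1{\sinh y}\Big(\frac12+\sum_{j\ge1}r^j\cos j\theta\Big).
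\]
For $N\ge2$, Chebyshev's best approximation to this function is $p_0/2+\sum_{j\ge1}p_j\cos j\theta$, where $p_j=r^j/\sinh y$ for $j\le N-2$, $p_{N-1}=r^{N-1}/[(1-r^2)\sinh y]$, and $p_j=0$ for $j\ge N$. Summing the geometric series, the difference between the two is
\[
\frac{r^{N-1}}{2\sinh^2y}\;{\rm Re}\left[e^{i(N-1)\theta}\,\frac{e^{i\theta}-r}{1-re^{i\theta}}\right],
\]
and the bracket has modulus one. We multiply by $\sin\theta$, which amounts to taking
\begin{equation}\label{gammaI}
\gamma_n=\tfrac12(p_{n-1}-p_{n+1}).
\end{equation}
Equations~(\ref{compare}) and (\ref{rem}) then bound the truncation error, for every $R\ge0$, by
\begin{equation}\label{boundI}
|\delta\amu|\le\frac{\alpha}{\pi}\,\kappa^2B_1S_N,\qquad
S_N=\int_0^\infty dy\,\frac{y^3e^{-(N-1)y}}{\sinh^2y}=\sum_{j\ge1}\frac{24j}{(N-1+2j)^4}\le\frac1{(N-1)^2}.
\end{equation}
The only hadronic quantity in this bound, $B_1=b_1\sinh h$, is itself measured.

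Our second choice applies when a rough reference spectrum $R_0$ is available, with $|R-R_0|\le D$. We add to $T_N$ the remainder~(\ref{rem}) computed with $R_0$, so that only $R-R_0$ enters the error. Setting $M=N+1$, we take Sz.-Nagy's interpolation at the zeros of $\sin M\theta$,
\begin{equation}\label{gammaII}
\gamma_n=\frac{\sinh(M-n)y}{\sinh My}.
\end{equation}
These functions obey $\gamma_{n-1}+\gamma_{n+1}=2\gamma_n\cosh y$, with $\gamma_0=1$ and $\gamma_M=0$. It follows that $2(\cosh y-\cos\theta)\sum\gamma_n\sin n\theta=\sin\theta-\gamma_{M-1}\sin M\theta$, and therefore
\begin{equation}\label{rhoII}
\rho_N(\theta)=\sin M\theta\int d\sigma\,\frac{\sinh y}{2\sinh My\,(\cosh y-\cos\theta)}.
\end{equation}
The sign of $\rho_N$ is the square wave ${\rm sgn}\sin M\theta=(4/\pi)\sum_{j\,\rm odd}\sin(jM\theta)/j$, which is orthogonal to the first $N$ harmonics. Thus
\begin{equation}\label{L1}
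\int_0^\pi d\theta\,|\rho_N|=2\sum_{j\,\rm odd}\frac{g_{jM}}{j}.
\end{equation}
For constant $D$, eq.~(\ref{gasym}) and $\sum_{j\,\rm odd}j^{-5}=\frac{31}{32}\zeta(5)$ give
\begin{equation}\label{boundII}
|\delta\amu|\le\frac{31}{2}\,\zeta(5)\Big(\frac\alpha\pi\Big)^2\frac{\kappa^2D}{(N+1)^4}.
\end{equation}
If $D$ depends on $s$, as it will near narrow resonances, one integrates $D|\rho_N|$ using eq.~(\ref{rhoII}).

The sensitivity to the data is just as explicit. For both choices $|\gamma_n|\le r^n/(1-r^2)^2$, so by eq.~(\ref{compare}) the coefficient of $b_n$ in $T_N$ is at most $\frac12\kappa^2S_{n-1}\sinh nh$ in modulus. If the error on $f$ nowhere exceeds $\varepsilon$, Bessel's inequality gives $\sum_{n\ge1}\delta b_n^2\le2\varepsilon^2$, whence
\begin{equation}\label{noise}
|\delta T_N|\le\Lambda_N\,\varepsilon,\qquad
\Lambda_N=\kappa^2\Big(\frac12\sum_{n=1}^NS_{n-1}^2\sinh^2nh\Big)^{1/2}.
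\end{equation}

The evaluation of $\amu$ therefore takes four steps:
\begin{enumerate}
\item extract $f$ in the window as in~\cite{CPTV,MUonE}, up to an additive constant;
\item compute its harmonics from eq.~(\ref{series});
\item evaluate the window integral and the first $N'$ terms of the $\ell_n$ series in eq.~(\ref{sumrule});
\item add $T_N$, and assign the truncation error~(\ref{low}) plus either (\ref{boundI}) or (\ref{boundII}).
\end{enumerate}
Steps 2--4 are linear, so the experimental covariance propagates exactly. Dispensing with the normalization has a price in noise, since the first $\ell_n$ are of order one. If the normalization is known, one may instead add $Wb_0+T_N$ to the direct integral over $x<x_2$. The small region $q<q_1$ is then controlled by $1\le q_1f(q)/[qf(q_1)]\le1+q_1/s_0$, which follows from eq.~(\ref{disp}).

Table~\ref{tab} evaluates the bounds for the MUonE window, $0.001\le q\le0.153$~GeV$^2$, and for the Bhabha window $0.30\le x\le0.98$ of ref.~\cite{CPTV}, i.e.\ $0.00144\le q\le0.536$~GeV$^2$. We use $S_0,\dots,S_5=24.80$, $1.803$, $0.4455$, $0.1796$, $0.0932$, $0.0561$. We take $s_0=4m_\pi^2$, so the tiny $\pi^0\gamma$ contribution below this threshold is to be treated separately; the formulae hold equally with $s_0=m_{\pi^0}^2$. The harmonic $b_1$ is close to half the rise of $f$ across the window. For illustration we set $b_1=0.56\times10^{-3}$ for MUonE, scaling linearly from $f(0.108~{\rm GeV}^2)=7.86\times10^{-4}$~\cite{CPTV}. For Bhabha scattering we use the overestimate $b_1=1.9\times10^{-3}$, from $f(1~{\rm GeV}^2)\simeq3.8\times10^{-3}$~\cite{WP}. With $N'=8$, the error~(\ref{low}) is below $10^{-11}$ in both cases.

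\begin{table}[ht]
\centering
\begin{tabular}{lcccc}
\hline
Window & $N$ & Bound (\ref{boundI}) & Bound (\ref{boundII}), $D=1$ & $\Lambda_N$\\
\hline
MUonE & 2 & 17 & 4.3 & 0.077\\
$h=2.707$, $\chi=0.216$ & 3 & 6.9 & 1.3 & 0.22\\
$\kappa=0.01995$ & 4 & 3.6 & 0.55 & 1.3\\
\hline
Bhabha & 3 & 3.9 & 0.42 & 0.014\\
$h=2.078$, $\chi=0.185$ & 4 & 2.0 & 0.17 & 0.035\\
$\kappa=0.01113$ & 5 & 1.2 & 0.083 & 0.14\\
\hline
\end{tabular}
\caption{Bounds on the truncation error of $\amu$, in units of $10^{-10}$, and the noise factor of the tail, when $N$ harmonics are kept.}
\label{tab}
\end{table}

In the Bhabha window, five harmonics and positivity alone keep the extrapolation error below $0.2\%$ of $\amu$. At MUonE, three harmonics guarantee $1\%$ from positivity alone, and $0.2\%$ if $R$ is known to within one unit. In these cases $\Lambda_N$ is smaller than the weight $\int_{x_1}^{x_2}dx\,(1-x)$ of the window itself, which is $0.24$ and $0.27$ respectively. Under a uniform error bound, the tail is then less sensitive to the data than the directly measured integral.

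\section{Achievable accuracy}

We now ask whether any other method can do better. Let the data differ from $f$ by an arbitrary constant plus an error of modulus at most $\varepsilon$. For a given class of spectra, let ${\cal E}(\varepsilon)$ be the infimum, over all methods, linear or not, of the worst-case error on $\amu$. We consider two classes:
\begin{enumerate}
\item[I.] all $R\ge0$ with a given value of $B_1$;
\item[II.] all $R$ with $|R-R_0|\le D(s)$. Here $D\le R_0$ is integrable in $\theta$, tends to $D_\infty>0$ as $s\to\infty$, and is bounded below by a positive multiple of some power of $1-s_0/s$.
\end{enumerate}
We shall need one known result~\cite{Ibragimov}. If $E_n$ is the error of the best uniform approximation to $\xi\ln\xi$ on $[0,1]$ by polynomials of degree $n$, then $n^2E_n$ tends to a constant $\beta\simeq0.227$. With $L=\ln(1/\varepsilon)$, we will prove that, as $\varepsilon\to0$,
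\begin{align}
{\cal E}_{\rm I}&=4\beta\,\frac\alpha\pi\,B_1\,\frac{\kappa^2h^2}{L^2}\,[1+o(1)],\label{optI}\\
{\cal E}_{\rm II}&=\frac{31}2\,\zeta(5)\Big(\frac\alpha\pi\Big)^2D_\infty\,\frac{\kappa^2h^4}{L^4}\,[1+o(1)].\label{optII}
\end{align}

Two remarks prepare the proof. First, expanding also the window integral in eq.~(\ref{sumrule}) gives $\amu=(\alpha/\pi)\sum u_nB_n$, where $u_n=g_n+O(e^{-n(h-\chi)})$. Hence $n^4u_n\to12\kappa^2$.

Second, let $G=\sum u_n\sin n\theta/\sin\theta$, and let $e_N$ be its uniform distance from the polynomials of degree $N-1$ in $\cos\theta$. For $\xi=\sin^2(\theta/2)$ one has $\ln\xi=-2\ln2-2\sum\cos(n\theta)/n$, so the sine coefficients of $\xi\ln\xi\,\sin\theta$ are $3/[(n^2-1)(n^2-4)]$ for $n\ge3$. The coefficients of $G-4\kappa^2\xi\ln\xi$ in the basis $\sin n\theta/\sin\theta$ are therefore $o(n^{-4})$. Dropping those with $n>N$ costs only $o(N^{-2})$, and so
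\begin{equation}\label{eN}
e_N=\frac{4\beta\kappa^2}{N^2}\,[1+o(1)].
\end{equation}
The same holds with $g_n$ in place of $u_n$.

To attain eqs.~(\ref{optI}) and (\ref{optII}), we take $N=N'=\lfloor(L-5\ln L)/h\rfloor$. A logarithmic cutoff of this kind is standard in pointwise analytic continuation, where it leads to errors that are powers of $\varepsilon$~\cite{continuation}. The coefficients of the $b_n$ are $O(e^{nh})$ uniformly in $N$, so the errors on the data contribute $O(\varepsilon e^{Nh})=O(L^{-5})$. The term~(\ref{low}) is exponentially small in $L$.

In class I, eq.~(\ref{boundI}) already gives eq.~(\ref{optI}) with $1$ in place of $4\beta\simeq0.91$. The exact constant is reached by using the best polynomial approximation to $\sum g_n\sin n\theta/\sin\theta$ instead of eq.~(\ref{gammaI}). These polynomials are uniformly bounded, so the noise estimate still applies.

In class II, fix $\theta_0>0$. For $\theta\ge\theta_0$, eqs.~(\ref{compare}) and (\ref{rhoII}) bound $|\rho_N|$ by a constant times $\int dy\,y^3\sinh y/\sinh My=O(M^{-5})$. For $\theta<\theta_0$, $D$ is as close to $D_\infty$ as we wish if $\theta_0$ is small. Equations~(\ref{L1}) and (\ref{gasym}) then give the upper bound in eq.~(\ref{optII}).

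For the converse we exhibit two admissible spectra whose functions $f$ differ in the window by a constant plus $o(\varepsilon)$. The same data are compatible with both, so every method errs, for one of them, by at least half the difference of their values of $\amu$. We now take $N=\lceil(L+2\ln L)/h\rceil$, for which $Ne^{-Nh}=o(\varepsilon)$.

In class I we match moments, as is done in minimax statistics~\cite{WuYang}. By Chebyshev's alternation theorem, there is a signed measure $\nu$ of total variation one, supported on $N+1$ points, that annihilates the polynomials of degree $N-1$ in $\cos\theta$ and has $\int G\,d\nu=e_N$. Its positive and negative parts $\nu_\pm$ each have mass $1/2$. Define $R_\pm\ge0$ by
\[
\frac{2\alpha}{3\pi}\,R_\pm\sin\theta\,d\theta=2B_1\,d\nu_\pm .
\]
The two spectra share $B_1,\dots,B_N$. Up to a constant, their functions $f$ therefore differ by at most $2B_1\sum_{n>N}n/\sinh nh=o(\varepsilon)$, while their values of $\amu$ differ by $2(\alpha/\pi)B_1e_N$. The point masses can be moved off the endpoints and smoothed with arbitrarily small effect, because all the series involved converge uniformly in $\theta$. Together with eq.~(\ref{eN}), this proves eq.~(\ref{optI}).

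In class II we fix $0<D'<D_\infty$ and take
\[
R_\pm=R_0\pm D'\cos^{2d}(\theta/2)\;{\rm sgn}\sin N\theta .
\]
The ratio of $\cos^2(\theta/2)$ to $1-s_0/s$ is bounded, so the assumptions on $D$ make both spectra admissible for a sufficiently large fixed integer $d$. The factor $\cos^{2d}(\theta/2)$ is a cosine polynomial of degree $d$. Hence $R_+-R_-$ has no harmonic below $N-d$, and the functions $f$ differ by a constant plus $O(e^{-Nh})=o(\varepsilon)$. The sine coefficients $\tilde u_n$ of $G\sin\theta\cos^{2d}(\theta/2)$ are, for $n>d$, fixed weighted averages of $u_{n-d},\dots,u_{n+d}$, so that $n^4\tilde u_n\to12\kappa^2$. Half the difference of the two values of $\amu$ is
\[
\frac{4\alpha^2}{3\pi^2}\,D'\sum_{j\,\rm odd}\frac{\tilde u_{jN}}j=\frac{31}2\,\zeta(5)\Big(\frac\alpha\pi\Big)^2\frac{\kappa^2D'}{N^4}\,[1+o(1)].
\]
Letting $D'\to D_\infty$ proves eq.~(\ref{optII}).

The same limits hold for statistical errors. Suppose that the mean of $f$ in a bin covering a fraction $\eta$ of the window has an independent Gaussian error of variance $\varepsilon^2/\eta$, up to a factor bounded above and below. Then $\varepsilon^2$ is inversely proportional to the luminosity, and ${\cal E}$ is read as a root-mean-square error. With $\lceil1/\varepsilon\rceil$ equal bins, replacing $f$ by its bin averages costs $O(\varepsilon)$. The $j$th bin from either edge has a width $O(\sqrt{\eta/j})$ in $\varphi$, so each $b_n$ has variance $O(\varepsilon^2L)$. The noise term becomes $O(L^{-9/2})$, which is still negligible. Conversely, the $\chi^2$ distance between the data predicted by $R_+$ and $R_-$ tends to zero, so the two spectra remain indistinguishable.

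Equation~(\ref{optII}) depends on the band only through $D_\infty$. Uncertainties on $R$ at low energy, however large, drop out of the limiting accuracy. The window enters only through the square of $\kappa h^2=m_\mu^2K'^2/(q_2+s_0)$. This quantity is $0.146$ for MUonE and $0.048$ for the Bhabha window, so the wider window gains a factor of nine, whereas more luminosity helps only logarithmically. An extrapolation whose total error keeps falling as the inverse square root of the luminosity must rely on assumptions beyond those of classes I and II.

\section{Conclusions}

We derived an exact sum rule that gives $\amu$ from the shape of $\dah(t)$ in any finite space-like window. It replaces the extrapolation left open in ref.~\cite{CPTV}, and the fit functions used since, by known linear weights with proven error bounds. We also determined the best accuracy that can be guaranteed as the errors on the data vanish, and showed that the truncated sum rule reaches it.

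The optimality statements are asymptotic. At the precision of present experiments the finite-order bounds~(\ref{low}), (\ref{boundI}), (\ref{boundII}) and (\ref{noise}) should be used, and for a particular data set convex optimization~\cite{convex} may give a narrower interval. We have not propagated a realistic covariance matrix, whose errors grow with $|t|$, and we do not claim a smaller statistical error than that of a few-parameter fit.

\end{document}
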